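# A short proof of the existence of proper holomorphic curves in (n−1)-convex complex spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Drinovec Drnovšek and Forstnerič proved that holomorphic maps from a bordered Riemann surface to an $(n-1)$-convex complex space can, under natural conditions, be approximated by proper ones. We give a short proof of their full theorem, including singular targets, jet interpolation and the homotopy statement. One fixed point argument replaces the gluing of sprays, and critical points of the exhaustion function are crossed without Morse theory. The initial map need only be continuous up to the boundary.

## 1. Introduction

Complex spaces are reduced, Hausdorff and paracompact. A bordered Riemann surface $D$ is connected, and its compact closure $\bar D=D\cup bD$ is bounded by finitely many Jordan curves. A smooth function on an $n$-dimensional complex space is *$(n-1)$-convex* if near each point, in some local embedding, it has a smooth extension whose Levi form has at most $n-2$ nonpositive eigenvalues.

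**Theorem.** *Let $X$ be an irreducible complex space of dimension $n\ge2$, and let $\rho:X\to\mathbb R$ be a smooth exhaustion function that is $(n-1)$-convex on $\{\rho>c\}$. Let $D$ be a bordered Riemann surface, and let $f:\bar D\to X$ be continuous and holomorphic in $D$, with $f(D)\not\subset X_{\rm sing}$ and $\rho\circ f>c$ on $bD$. Let $\Lambda\subset D$ be finite and let $k\in\mathbb N$.*

*Then $f|_D$ is a limit, uniformly on compact sets, of proper holomorphic maps $D\to X$ that are homotopic to $f|_D$ and have the same $k$-jets as $f$ on $\Lambda$.*

For $f$ of class $C^2$ on $\bar D$, this is Theorem 1.1 of [DF1].

### Previous proofs

Forstnerič and Globevnik [FG1] constructed proper discs by repeatedly pushing the boundary along small discs on which $\rho$ increases. Globevnik [G] treated discs in Stein manifolds, and Drinovec Drnovšek [Dr] treated discs in $(n-1)$-complete manifolds.

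The proof of the general theorem in [DF1] has five parts:

1. Stein neighborhoods of curves with $C^2$ boundary.
2. A nonlinear Cartan splitting lemma.
3. A gluing theorem for sprays, which uses Theorem B up to the boundary and approximation of subbundles.
4. An approximation theorem that moves the boundary off $X_{\rm sing}$.
5. A lifting procedure using convex bumps, Morse functions and the handle construction of [F1].

Forstnerič [F2] later shortened the second part by using the implicit function theorem. Poletsky [P] gave a short construction of Stein neighborhoods of graphs in manifolds. The simplest earlier proof that we know is that of [DF1] with these improvements. For manifolds $X$, the theorem with continuous boundary values is contained in [DF2], which again uses gluing and handles.

### What is new

There are two main simplifications.

* **No gluing.** We deform a spray non-holomorphically, and restore holomorphicity by letting its parameter depend on the point of $D$. This gives a semilinear $\bar\partial$-equation, which Schauder's theorem solves at once (Lemma 2). This lemma replaces parts 2 and 3. It also gives what is needed from part 4 (Lemma 3) and the Riemann–Hilbert step (Lemma 4).
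* **No Morse theory.** We let the function to be increased depend on the boundary point. The step at an arbitrary, possibly degenerate, critical point then follows from the noncritical step and Sard's theorem (Lemma 7). No normal forms, stable manifolds, handles or generic perturbations of $\rho$ occur.

The proof also removes the $C^2$ hypothesis for singular $X$. Weakening this hypothesis is the improvement suggested after Theorem 1.1 in [DF1].

Several ideas are borrowed, and are proved here in the form needed. The Stein neighborhood in Lemma 1 is Poletsky's construction [P], carried out on a singular space. The spray of flows in Lemma 1, the inward flow in Lemma 3, and the pencil of functions in Proposition 8 follow [DF1]. The discs in Lemma 6 go back to [FG1]. For correcting almost holomorphic discs, see [R] and [BK]; Schauder's theorem is used for a related problem in [CST]. Lemma 7 develops Globevnik's idea of a small non-holomorphic displacement that is later undone, which he used for Morse functions ([G]; see also the appendix of [FG2]). No result from these papers is assumed.

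## 2. Conventions and standard facts

Fix the data of the theorem and a complete metric $d$ on $X$. A *chart* is an open subset of $X_{\rm reg}$ identified biholomorphically with a ball in $\mathbb C^n$. Let $\mathcal A$ be the set of continuous maps $\bar D\to X$ that are holomorphic in $D$ and have the same $k$-jets as $f$ on $\Lambda$.

Each boundary curve has a collar that is conformally an annulus $\{r<|\zeta|\le1\}$, the identification being a homeomorphism up to the boundary. Extending the collars to $\{r<|\zeta|<2\}$ gives an open Riemann surface $S\supset\bar D$. Thus $\zeta$ is holomorphic near $bD$, with $|\zeta|=1$ on $bD$ and $|\zeta|<1$ on the side of $D$.

Besides the theorems of Sard and Schauder, we use the following facts.

**(A) One complex variable** (see [FFW], [Fo]). An open Riemann surface has a smooth strictly subharmonic exhaustion function. It carries holomorphic functions and vector fields with any prescribed finite zero divisor. Runge approximation holds on every compact set whose complement has no relatively compact component. A continuous function on a closed disc or half-disc, holomorphic inside, is a uniform limit of polynomials.

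**(B) The Cauchy–Green operator.** There is a compact linear operator $T:L^3_{0,1}(D)\to C(\bar D)$ with $T\alpha\in W^{1,3}_{\rm loc}(D)$ and $\bar\partial T\alpha=\alpha$. It is given by the Behnke–Stein kernel of $S$ [BS]. Near the diagonal this kernel differs from the planar Cauchy kernel by a holomorphic term, so the classical estimates [V, Ch. I] apply.

**(C) Stein spaces.** A complex space is Stein if it has an exhaustion function that is locally the maximum of finitely many smooth strictly plurisubharmonic functions [N]. A coherent sheaf on a Stein space is generated by global sections (Cartan's Theorem A). The holomorphic vector fields on a complex space form a coherent sheaf, and they have holomorphic local flows [K].

**(D) Poles on the singular set** [De, Lemma 5]. There is a function $v:X\to[-\infty,\infty)$ that is smooth on $X_{\rm reg}$, equals $-\infty$ on $X_{\rm sing}$, and is locally the sum of a plurisubharmonic function and a smooth function.

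**(E) Nearby maps are homotopic.** The space $X$ is locally triangulable [L], hence an absolute neighborhood retract. So a continuous map from a compact metric space to $X$ is homotopic to every sufficiently close continuous map [H, Ch. IV].

## 3. Sprays

Below, $B$ is a closed ball about $0$ in some $\mathbb C^m$. Holomorphic dependence on $t\in B$ means holomorphic dependence on a neighborhood of $B$.

**Lemma 1.** *For every $g\in\mathcal A$ there is a continuous map $s:\bar D\times B\to X$, holomorphic in $t\in B$ and holomorphic on $D\times B$, with $s(z,0)=g(z)$ and the following properties.*

* (a) *If $g(z)\in X_{\rm reg}$, then $s(z,B)\subset X_{\rm reg}$. If also $z\notin\Lambda$, then $\partial_ts(z,0):\mathbb C^m\to T_{g(z)}X$ is surjective.*
* (b) *Near each $p\in\Lambda$, in a local embedding, $s(z,t)=g(z)+O(|z-p|^{k+1})$ uniformly in $t$.*

*Proof.* We first find a Stein neighborhood of the graph of $g$ in $S\times X$.

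Extend $g$ continuously to $S$ by radial retraction of the outer collars. Cover $\bar D$ by finitely many coordinate discs $W_j\Subset S$ such that:

* $\bar W_j\cap\bar D$ is a disc or a half-disc in the coordinate;
* $g(\bar W_j)$ lies in an open set $U_j\subset X$ with a holomorphic embedding $\phi_j:U_j\to\mathbb C^{N_j}$.

For small $r>0$, each set
$$\Theta_j=\{(z,x)\in\bar W_j\times X: d(x,g(z))\le r\}$$
is a compact subset of $\bar W_j\times U_j$. On it put $m_j(z,x)=|\phi_j(x)-\phi_j(g(z))|$. The maps $\phi_i\circ\phi_j^{-1}$ extend locally to holomorphic maps of the ambient spaces, so they are Lipschitz on compact sets. Hence there is $C\ge1$ with
$$m_i\le Cm_j\ \text{ on }\Theta_i\cap\Theta_j,\qquad m_j\ge 1/C\ \text{ where } d(x,g(z))=r.$$

Choose real functions $\chi_j\in C_c^\infty(W_j)$ such that the sets $\{\chi_j>\log 4C\}$ cover $\bar D$. Choose $\beta\in C^\infty(S)$ such that every $\beta+\chi_j$ is strictly subharmonic, and put $A=\max_j\sup_{W_j}|\beta+\chi_j|$. Then fix $\varepsilon>0$ with
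$$\log 2\varepsilon+A<\kappa:=-\log 2C-A.$$

By (A), there are polynomial maps $P_j$, in the coordinate of $W_j$, with $|P_j-\phi_j\circ g|<\varepsilon$ on $\bar W_j\cap\bar D$. Take a connected open neighborhood $D'$ of $\bar D$, covered by the sets $\{\chi_j>\log4C\}$, such that these inequalities persist on $W_j\cap D'$. On the tube $\Theta=\{(z,x)\in D'\times X:d(x,g(z))\le r\}$ define
$$u_j=\tfrac12\log\big(|\phi_j(x)-P_j(z)|^2+\varepsilon^2\big)\quad(z\in W_j),\qquad u=\max_{j:\,z\in W_j}\,(u_j+\chi_j+\beta).$$
Each term in the maximum is strictly plurisubharmonic, as one sees in the embedding $(z,x)\mapsto(z,\phi_j(x)-P_j(z))$.

The ratio of $e^{u_j}$ to $(m_j^2+\varepsilon^2)^{1/2}$ lies in $[\frac12,2]$. Thus $|u_i-u_j|\le\log4C$, and the $j$-th term is never maximal where $\chi_j=0$. So $u$ is locally the maximum of a fixed finite set of these terms. The same ratio bound gives $u\le\log2\varepsilon+A<\kappa$ on the graph, and $u\ge\kappa$ where $d(x,g(z))=r$.

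It follows that $\Omega=\{u<\kappa\}$ is an open neighborhood of the graph. If $\gamma$ is a smooth subharmonic exhaustion of $D'$, then $\gamma(z)+1/(\kappa-u)$ is an exhaustion of $\Omega$ of the kind in (C). Hence $\Omega$ is Stein.

Apply Theorem A to the pullback to $\Omega$ of the sheaf of vector fields of $X$. Since the graph over $\bar D$ is compact, finitely many sections $\xi_1,\dots,\xi_m$ generate this sheaf along it. They are vector fields tangent to the fibers $\{z\}\times X$, and they span $T_{g(z)}X$ whenever $g(z)\in X_{\rm reg}$. Let $q\in\mathcal O(S)$ vanish to order $k+1$ on $\Lambda$ and nowhere else. For small $t$ put
$$s(z,t)=\mathrm{pr}_X\circ\exp(q(z)t_1\xi_1)\circ\dots\circ\exp(q(z)t_m\xi_m)\,(z,g(z)).$$
Flows are local biholomorphisms, so they preserve regular points. The remaining assertions follow from the formula. ∎

## 4. Correcting an almost holomorphic spray

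Let $g$ and $s$ be as in Lemma 1, and let $E\subset\bar D\setminus\Lambda$ be a compact set that $g$ maps into a chart $V$. Shrink $B$ so that $s(E\times B)\subset V$ and $\partial_ts$ is surjective on $E\times B$.

**Lemma 2.** *Let $s_\nu:\bar D\times B\to X$ be continuous maps, holomorphic in $t$, with $s_\nu(E\times B)\subset V$. Suppose that*

* (i) *$s_\nu$ is smooth on $D\times B$ and holomorphic on $(D\setminus E)\times B$;*
* (ii) *$\partial_ts_\nu\to\partial_ts$ uniformly on $E\times B$;*
* (iii) *$\sup_{t\in B}|\bar\partial_zs_\nu(\cdot,t)|\to0$ in $L^3(E\cap D)$.*

*Then for large $\nu$ there are continuous maps $t_\nu:\bar D\to B$, tending uniformly to $0$, such that $g_\nu(z)=s_\nu(z,t_\nu(z))$ is holomorphic in $D$.*

*Proof.* For large $\nu$, the matrix $J=\partial_ts_\nu$ has the continuous right inverse $R_\nu=J^*(JJ^*)^{-1}$ on $E\times B$, bounded independently of $\nu$. Put
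$$\alpha_\nu(z,t)=-R_\nu(z,t)\,\bar\partial_zs_\nu(z,t)\quad\text{for } z\in E\cap D,$$
and $\alpha_\nu=0$ elsewhere. Consider the map
$$t(\cdot)\longmapsto T\big[\alpha_\nu(\cdot,t(\cdot))\big]$$
on the closed convex set $C(\bar D,B)$. It is continuous by dominated convergence, and its image is relatively compact by (B). By (iii), its image lies in a ball about $0$ whose radius tends to $0$.

For large $\nu$, Schauder's theorem therefore gives a fixed point $t_\nu$, and $t_\nu\to0$ uniformly. We have $t_\nu\in W^{1,3}_{\rm loc}(D)$ and $\bar\partial t_\nu=\alpha_\nu(\cdot,t_\nu)$.

On $D\setminus E$ the map $t_\nu$ is holomorphic, hence so is $g_\nu$. Near $E\cap D$, the chain rule in the chart $V$ gives
$$\bar\partial g_\nu=\bar\partial_zs_\nu+\partial_ts_\nu\cdot\alpha_\nu=0$$
in the weak sense. By Weyl's lemma, $g_\nu$ is holomorphic there too. ∎

No bound on $\partial_zs_\nu$ is required. This is why the lemma applies to the large, rapidly oscillating deformations of Lemma 4. Our first application is to a small deformation.

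**Lemma 3.** *The map $f$ is a uniform limit on $\bar D$ of maps $g_\nu\in\mathcal A$ with $g_\nu(bD)\subset X_{\rm reg}$.*

*Proof.* The set $\Sigma=D\cap f^{-1}(X_{\rm sing})$ is discrete in $D$, hence countable. Choose a closed disc $E\subset D\setminus\Lambda$, with center $z_0$, that $f$ maps into a chart. Take $s$ as above, with $g=f$.

Let $\xi$ be a holomorphic vector field on $S$ vanishing to order $k+1$ on $\Lambda$ and nowhere else. The complement of $bD$ in $S\setminus\{z_0\}$ has no relatively compact component. By Runge's theorem there is $h\in\mathcal O(S\setminus\{z_0\})$ such that $h\xi$ is close to $-\zeta\,\partial/\partial\zeta$ on $bD$, and so points strictly into $D$.

Multiply $h\xi$ by a smooth cutoff that vanishes near $z_0$ and equals $1$ outside a compact subset of the interior of $E$. Let $\psi_\varepsilon$ be the real flow of the resulting field. For small $\varepsilon>0$:

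* $\psi_\varepsilon(\bar D)\subset D$;
* $\psi_\varepsilon$ is holomorphic on $D\setminus E$;
* $\psi_\varepsilon(z)=z+O(|z-p|^{k+1})$ at each $p\in\Lambda$.

The curves $\psi_\varepsilon(bD)$ are pairwise disjoint, so we can choose $\varepsilon_\nu\downarrow0$ with $\psi_{\varepsilon_\nu}(bD)\cap\Sigma=\emptyset$.

The maps $s_\nu(z,t)=s(\psi_{\varepsilon_\nu}(z),t)$ converge to $s$ uniformly on $\bar D\times B$, and in $C^1$ on $E\times B$. Lemma 2 gives maps $g_\nu$ converging uniformly to $f$. By Lemma 1(a), they send $bD$ into $X_{\rm reg}$. By Lemma 1(b), they belong to $\mathcal A$. ∎

## 5. Lifting the boundary

Throughout this section fix $a>c$, an open set $D_0\Subset D$, a number $\varepsilon_0>0$, and a map $g_0\in\mathcal A$ with $g_0(bD)\subset X_{\rm reg}$ and $\rho\circ g_0>a$ on $\bar D\setminus D_0$. Put
$$Y=X_{\rm reg}\cap\{\rho>a\},$$
$$\mathcal F=\{g\in\mathcal A:\ g(bD)\subset Y,\ \ \rho\circ g>a\text{ on }\bar D\setminus D_0,\ \ d(g,g_0)<\varepsilon_0\text{ on }\bar D_0\}.$$

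Call a continuous function $u:bD\times Y\to\mathbb R$ **attained** if some $g\in\mathcal F$ satisfies
$$u(z,g(z))>0\quad\text{for all }z\in bD.$$
Functions on $Y$ are regarded as functions independent of $z$. If $u$ is attained and $\{u>0\}\subset\{u'>0\}$, then $u'$ is attained. Our goal is to show that $\rho-b$ is attained for every $b$.

### 5.1. Pushing along discs

**Lemma 4.** *Let $g\in\mathcal F$, let $V\subset Y$ be a chart, and let $a_1,a_2:bD\to\mathbb C^n$ be continuous maps vanishing outside a compact set $I\subset bD\cap g^{-1}(V)$. Suppose that*
$$G(z,w):=g(z)+wa_1(z)+w^2a_2(z)\in V\qquad(z\in I,\ |w|\le1),$$
*and put $G(z,w)=g(z)$ for $z\notin I$. If $u$ is continuous on $bD\times Y$ and $u(z,G(z,w))>0$ for all $z\in bD$ and $|w|=1$, then $u$ is attained.*

*Proof.* The hypotheses survive small uniform changes of $a_1,a_2$ supported in $I$, so we may assume that these maps are smooth. Extend them radially to a thin collar. Multiply them by $\chi$ and $\chi^2$ respectively, where $0\le\chi\le1$ is a smooth cutoff supported in the collar and equal to $1$ on $bD$.

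If the collar is thin enough, the extensions vanish outside a compact set $E\subset\bar D\setminus(\bar D_0\cup\Lambda)$ on which $g+wa_1+w^2a_2\in V$ for all $|w|\le1$. Take $s$ for $g$ and $E$ as in Section 4. Shrink $B$ so that also $s+wa_1+w^2a_2\in V$ on $E\times B$. Define
$$s_\nu(z,t)=s(z,t)+\zeta(z)^\nu a_1(z)+\zeta(z)^{2\nu}a_2(z)\qquad(z\in E),$$
and $s_\nu=s$ elsewhere. On $E$ we have
$$\partial_ts_\nu=\partial_ts,\qquad \bar\partial_zs_\nu=\zeta^\nu\bar\partial a_1+\zeta^{2\nu}\bar\partial a_2 .$$
The last expression tends to $0$ in $L^3$ by dominated convergence, so Lemma 2 applies.

The resulting maps $g_\nu$ belong to $\mathcal A$ by Lemma 1(b). They send $E$ into $V\subset Y$, and they converge uniformly to $g$ on $\bar D\setminus E$. Hence $g_\nu\in\mathcal F$ for large $\nu$. Finally, $d\big(g_\nu(z),G(z,\zeta(z)^\nu)\big)\to0$ uniformly on $bD$, so $u(z,g_\nu(z))>0$ on $bD$ for large $\nu$. ∎

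### 5.2. From local steps to a deformation

Let $Z$ be either $Y$ or $bD\times Y$. Give the space $C^\infty(Z)$ of real functions the topology of locally uniform convergence of all derivatives.

Say that $\sigma\in C^\infty(Z)$ **can be lowered** at $p\in Z$ if there are a function $0\le\theta\in C^\infty(Z)$ with $\theta(p)>0$, and a neighborhood $\mathcal U$ of $\sigma$ in $C^\infty(Z)$, such that
$$u\in\mathcal U\text{ is attained}\ \Longrightarrow\ u-\theta\text{ is attained}.$$
The same implication then holds with $\varepsilon\theta$ in place of $\theta$, for $0<\varepsilon\le1$.

The next lemma is a form of Grauert's bump method.

**Lemma 5.** *Let $(\sigma_\lambda)_{0\le\lambda\le1}$ be a continuous path in $C^\infty(Z)$, and let $K\subset Z$ be compact. Suppose that*

* (i) *if $\lambda<\lambda'$ and $\sigma_\lambda(p)>0\ge\sigma_{\lambda'}(p)$, then $p\in K$;*
* (ii) *each $\sigma_\lambda$ can be lowered at each of its zeros in $K$.*

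*If $\sigma_0$ is attained, then so is $\sigma_1$.*

*Proof.* Fix $\lambda_*\in[0,1]$. By (ii) and compactness, there are finitely many pairs $(\theta_i,\mathcal U_i)$ as in the definition, for $\sigma_{\lambda_*}$, such that $\theta=\sum\theta_i$ is positive on $K\cap\{\sigma_{\lambda_*}=0\}$.

Fix $\varepsilon>0$ so small that $\sigma_\lambda-\varepsilon\sum_{j<i}\theta_j\in\mathcal U_i$ for all $i$ and all $\lambda$ near $\lambda_*$. Subtracting the terms one at a time shows that, for these $\lambda$, if $\sigma_\lambda$ is attained then so is $\sigma_\lambda-\varepsilon\theta$.

For all $\lambda<\lambda'$ close enough to $\lambda_*$ we also have
$$\{\sigma_\lambda-\varepsilon\theta>0\}\subset\{\sigma_{\lambda'}>0\}.$$
Otherwise there would be parameters $\lambda_j<\lambda_j'$, both tending to $\lambda_*$, and points $p_j$ with
$$\sigma_{\lambda_j}(p_j)>\varepsilon\theta(p_j)\ge0\ge\sigma_{\lambda'_j}(p_j).$$
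By (i) these points lie in $K$. At a limit point both $\sigma_{\lambda_*}$ and $\theta$ would vanish, which is impossible.

So each $\lambda_*$ has a neighborhood in which attainment passes from $\sigma_\lambda$ to $\sigma_{\lambda'}$ whenever $\lambda<\lambda'$. A sufficiently fine subdivision of $[0,1]$ finishes the proof. ∎

### 5.3. Noncritical points

Say that a function on $Y$ satisfies **(L)** at a point if its Levi form there has at least two positive eigenvalues.

**Lemma 6.** *Let $Z=bD\times Y$, $\sigma\in C^\infty(Z)$ and $p=(z_0,x_0)\in Z$. If $\sigma(z_0,\cdot)$ satisfies (L) and has nonzero differential at $x_0$, then $\sigma$ can be lowered at $p$.*

*Proof.* By (L), the Levi form is positive on some vector in the complex hyperplane $\ker\partial_x\sigma(p)$. So there is a chart $V\subset Y$ about $x_0$ in which
$$\sigma_1(p)\ne0,\qquad\sigma_2(p)=0,\qquad\sigma_{2\bar2}(p)>0.$$
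In this proof, subscripts on $\sigma$ and $u$ denote complex derivatives in $x$, and $e_1,\dots,e_n$ is the standard basis. For $u$ near $\sigma$ and $(z,x)$ near $p$, define
$$\xi=e_2-\frac{u_2}{u_1}e_1,\qquad \eta=-\frac{\sum u_{ij}\xi_i\xi_j}{2u_1}\,e_1,\qquad x'=x+w\xi+w^2\eta .$$
These choices cancel the terms in $w$ and $w^2$ in Taylor's formula, leaving
$$u(z,x')=u(z,x)+|w|^2\sum u_{i\bar j}\xi_i\bar\xi_j+O(|w|^3).$$
Hence there are a neighborhood $\mathcal U$ of $\sigma$, an open neighborhood $N\subset bD\times V$ of $p$, and $\mu,r>0$ such that
$$x'\in V,\qquad |x'-x|\le2|w|,\qquad u(z,x')\ge u(z,x)+\mu|w|^2$$
for all $u\in\mathcal U$, $(z,x)\in N$ and $|w|\le r$.

Choose $\chi\in C_c^\infty(N)$ with $0\le\chi\le1$ and $\chi(p)=1$. Decrease $r$ so that $2r\sup|d_x\chi|\le1$, and put $\theta=\mu r^2\chi^2/4$. When $|w|=r\chi(z,x)$ we have $\chi(z,x')\le2\chi(z,x)$, and therefore
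$$(u-\theta)(z,x')\ge u(z,x).$$

Suppose that $u\in\mathcal U$ is attained by $g$. Apply Lemma 4 with $I=\{z\in bD:(z,g(z))\in\operatorname{supp}\chi\}$ and with $a_1=r\chi\xi$ and $a_2=r^2\chi^2\eta$ evaluated at $(z,g(z))$. It shows that $u-\theta$ is attained. ∎

### 5.4. Arbitrary points

For functions independent of $z$, the condition on the differential can be dropped. We first gain height by a small smooth displacement depending on $z$, and then undo the displacement using Lemmas 5 and 6. This is possible because composing with a diffeomorphism does not change critical values.

**Lemma 7.** *Let $Z=Y$. If $\sigma\in C^\infty(Y)$ satisfies (L) at $x_0$, then $\sigma$ can be lowered at $x_0$.*

*Proof.* In a chart, the real Hessian $H$ of $\sigma$ at $x_0$ is positive definite on some real $2$-plane $\Pi$. Otherwise $H\le0$ on a real hyperplane. The Levi form $\frac14\big(H(y,y)+H(iy,iy)\big)$ would then be nonpositive on a complex hyperplane, contrary to (L).

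Choose a small coordinate ball $V\subset Y$ about $x_0$ on which $\sigma$ satisfies (L), a neighborhood $\mathcal U$ of $\sigma$, and $\mu>0$, such that
$$\operatorname{Hess}u\,(e,e)\ge2\mu\ \text{ on }V\qquad(u\in\mathcal U,\ e\in\Pi,\ |e|=1).$$
Choose $0\le\chi\in C_c^\infty(V)$ with $\chi(x_0)>0$, and $r>0$ with $r\sup|d\chi|<1$. For $y\in\Pi$ with $|y|\le r$, the map
$$\Phi_y(x)=x+\chi(x)y,$$
extended by the identity outside $V$, is a diffeomorphism of $Y$, and $\chi\circ\Phi_y\le2\chi$. Put $\theta=\mu r^2\chi^2/4$. For $u\in\mathcal U$ and unit vectors $e\in\Pi$, Taylor's formula gives
$$(u-\theta)(\Phi_{re}(x))\ \ge\ u(x)+r\chi(x)\,du_x(e)\qquad(x\in Y),\tag{1}$$
where the last term is read as $0$ outside $V$.

Take $r$ and $\mathcal U$ so small that all the functions $(u-\theta)\circ\Phi_y$, for $u\in\mathcal U$ and $|y|\le r$, satisfy (L) on $\operatorname{supp}\chi$. This is possible because they are then $C^2$-close to $\sigma$ there. The pair $(\theta,\mathcal U)$ is now fixed.

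Let $u\in\mathcal U$ be attained by $g$. Define a continuous map $\ell:bD\to\Pi$ by
$$\langle\ell(z),y\rangle=r\chi(g(z))\,du_{g(z)}(y)\qquad(y\in\Pi).$$
Since $bD$ has dimension $1$ and $\Pi$ has dimension $2$, there is a smooth map $\tilde\ell:bD\to\Pi\setminus\{0\}$ with $|\tilde\ell-\ell|<u\circ g$. Put $e(z)=\tilde\ell(z)/|\tilde\ell(z)|$. Then $\langle\ell,e\rangle>-u\circ g$, so (1) gives
$$\min_{z\in bD}\,(u-\theta)\big(\Phi_{re(z)}(g(z))\big)>0.$$

By Sard's theorem, $u-\theta$ has a regular value $\kappa>0$ smaller than this minimum. Define a path in $C^\infty(bD\times Y)$ by
$$\sigma_\lambda(z,x)=(u-\theta)\big(\Phi_{(1-\lambda)re(z)}(x)\big)-\kappa,\qquad0\le\lambda\le1.$$
Its initial function is attained by $g$. The path is independent of $\lambda$ outside $K=bD\times\operatorname{supp}\chi$. Each $\sigma_\lambda(z,\cdot)$ satisfies (L) on $\operatorname{supp}\chi$, and has $0$ as a regular value because every $\Phi_y$ is a diffeomorphism.

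By Lemmas 6 and 5, the final function $u-\theta-\kappa$ is attained. Hence $u-\theta$ is attained. ∎

### 5.5. Reaching any level

**Proposition 8.** *For every $b>a$ there is $g\in\mathcal F$ with $\rho\circ g>b$ on $bD$.*

*Proof.* Take $v$ from (D), and subtract a constant so that $v<0$ on $\{\rho\le b+1\}$.

Near a point of the compact set $M=\{a\le\rho\le b+1\}$, use a local embedding as in the definition of $(n-1)$-convexity. On a small neighborhood, the Levi form of the extension of $\rho$ is at least $\mu|\cdot|^2$, with $\mu>0$, on a fixed subspace of codimension at most $n-2$. At each regular point $x$ of this neighborhood, the subspace meets $T_xX$ in dimension at least $2$. The Levi form of $v$ on $T_xX$ is at least $-C|\cdot|^2$, with $C$ independent of $x$.

By compactness there is therefore $\delta>0$ such that
$$\rho+\delta'v\ \text{ satisfies (L) on }M\cap X_{\rm reg}\ \text{ for all }0\le\delta'\le\delta.\tag{2}$$
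Decrease $\delta$ so that $\tau=\rho-a+\delta v$ is positive on $g_0(bD)$. Since $\tau$ is upper semicontinuous, the set
$$K=\{x\in X:\rho(x)\le b+1,\ \tau(x)\ge0\}$$
is compact. It lies in $M\cap Y$, because $-\infty<v<0$ on it. On $Y$ consider the path
$$\sigma_\lambda=\tau+\lambda(b-a)(\rho-b-1),\qquad0\le\lambda\le1.$$

The function $\sigma_0=\tau$ is attained by $g_0$. If $\lambda<\lambda'$ and $\sigma_\lambda(x)>0\ge\sigma_{\lambda'}(x)$, then $\rho(x)<b+1$, hence $\tau(x)>0$ and $x\in K$. Up to an additive constant, $\sigma_\lambda$ is a positive multiple of one of the functions in (2). By Lemma 7 it can be lowered at every point of $K$.

Lemma 5 now shows that $\sigma_1$ is attained. Where $\rho\le b$ we have $\tau<b-a$, and so $\sigma_1<0$. Thus $\{\sigma_1>0\}\subset\{\rho>b\}$. ∎

## 6. Proof of the theorem

Let $Q\subset D$ be compact and let $\varepsilon>0$. Enlarge $Q$ so that it is a deformation retract of $D$. By Lemma 3 there are $a>c$ and $f_0\in\mathcal A$ with $d(f_0,f)<\varepsilon$ on $\bar D$ and $f_0(bD)\subset X_{\rm reg}\cap\{\rho>a\}$.

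We construct maps $f_j\in\mathcal A$ with
$$f_j(bD)\subset X_{\rm reg}\cap\{\rho>a+j\},$$
together with open sets $D_0\Subset D_1\Subset\cdots\Subset D$ that contain $Q$ and exhaust $D$.

Given $f_j$, choose $D_j$ large enough that $\rho\circ f_j>a+j$ on $\bar D\setminus D_j$. Apply Proposition 8 with $(f_j,D_j,a+j)$ in place of $(g_0,D_0,a)$, with $b=a+j+1$, and with $\varepsilon_0$ sufficiently small. This gives the next map $f_{j+1}$, which also satisfies
$$\rho\circ f_{j+1}>a+j\quad\text{on }\bar D\setminus D_j,$$
$$d(f_{j+1},f_j)<2^{-j}\varepsilon,\qquad|\rho\circ f_{j+1}-\rho\circ f_j|<2^{-j}\quad\text{on }\bar D_j.$$

The sequence converges uniformly on compact subsets of $D$ to a holomorphic map $g:D\to X$. This map has the same $k$-jets as $f$ on $\Lambda$, and $d(g,f)<3\varepsilon$ on $Q$. On $D_{j+1}\setminus D_j$ we have
$$\rho\circ g\ \ge\ \rho\circ f_{j+1}-\sum_{i>j}2^{-i}\ >\ a+j-1.$$
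Hence $g$ is proper.

If $\varepsilon$ is small, then $g|_Q$ is homotopic to $f|_Q$ by (E). Since $Q$ is a deformation retract of $D$, the map $g$ is homotopic to $f|_D$. Letting $Q$ exhaust $D$ and $\varepsilon\to0$ gives the required sequence. ∎
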